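\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Centralizers of compact groups]{The homotopy type of centralizers of compact groups acting on rational ruled $4$-manifolds}
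\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $S^2$-bundle over $S^2$ with a symplectic form, other than the monotone $S^2\times S^2$, and let a compact Lie group $G$ act on $M$ by symplectic or anti-symplectic diffeomorphisms. We determine the homotopy type of the group $Z$ of symplectomorphisms that commute with $G$. Its classifying space is the homotopy quotient, by a compact Lie group, of a component of the fixed set of $G$ in an explicit open subset of a Grassmannian. For finite groups, earlier work treated cyclic symplectic actions under restrictions on the order and on the symplectic class. We need no such restrictions. When $G$ is symplectic, we show that the homotopy groups of $Z$ are finitely generated and we compute the rational Poincar\'e series of $BZ$. In contrast, the centralizer of complex conjugation on a non-monotone $S^2\times S^2$ has a homotopy group of infinite rank.
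\end{abstract}

\maketitle

\section{Introduction}

This paper determines the homotopy type of the group of symplectomorphisms that commute with a compact group action on a rational ruled $4$-manifold. By the classification of Lalonde and McDuff \cite{LM}, a symplectic $S^2$-bundle over $S^2$ is, up to scale, one of the following:
\begin{itemize}
\item the product $S^2\times S^2$, with base of area $\mu\ge 1$ and fiber of area $1$;
\item the twisted bundle, with fiber of area $1$ and exceptional sphere of area $\mu>0$.
\end{itemize}
We leave aside the product with $\mu=1$, which has two rulings and is governed by Gromov's theorem \cite{Gr}. Let $(M,\om)$ be any of the other manifolds. Write $\mu=\ell+a$ with $\ell\in\Z$ and $0<a\le1$, and set $n=2\ell$ for the product and $n=2\ell+1$ for the twisted bundle. Thus $n\ge1$.

Let $G$ be a compact Lie group acting smoothly on $M$, with $g^*\om=\eps(g)\om$ for a homomorphism $\eps:G\to\{\pm1\}$. We call the action \emph{symplectic} if $\eps$ is trivial. Our object of study is the centralizer
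\[
Z=\{\phi\in\Symp(M,\om)\ :\ \phi g=g\phi \text{ for all } g\in G\},
\]
with the $C^\infty$-topology.

\subsection{Earlier results}

For trivial $G$, the group $Z$ was studied by Gromov \cite{Gr}, Abreu \cite{Ab}, Abreu--McDuff \cite{AM} and Abreu--Granja--Kitchloo \cite{AGK}. The last paper compares almost complex and integrable structures one stratum at a time, and we adopt that strategy.

The closest results to ours are due to Chakravarthy and Pinsonnault. They determined $Z$ for Hamiltonian circle actions \cite{CP1}. They also determined it for certain families of finite cyclic symplectic actions, subject to inequalities between the order of the group and the class of $\om$ \cite{CP2}. In those cases $Z$ has the homotopy type of a Lie group or of a pushout of two tori. A general finite action is harder, because the invariant almost complex structures can meet arbitrarily many strata. To our knowledge, the homotopy type of $Z$ was not known for general cyclic actions, for non-cyclic finite groups, or for real structures.

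The relation between such actions and holomorphic or anti-holomorphic ones has been studied by Chen \cite{Ch} and Chiang--Kessler \cite{CK} for cyclic groups, and by Kharlamov--Shevchishin \cite{KS} for anti-symplectic involutions. Part (1) of Theorem~\ref{thm:main} overlaps with that work. The main point of the theorem is part (3).

\subsection{The main results}

Give $P=\CP^1\times\CP^{n+1}$ the form $\om_P=a\tau_1+\tau_2$, where $\tau_1,\tau_2$ are the Fubini--Study forms with lines of area $1$. Let $K=\PU(2)\times\PU(n+2)$, and let $K^\pm$ be its extension by complex conjugation.

Let $\Uu_n$ be the set of $n$-dimensional spaces $R$ of bilinear forms on $\C^2\times\C^{n+2}$ such that, for each $z\in\CP^1$, the equations $R(z,\cdot)=0$ define a line in $\CP^{n+1}$. This is a Zariski open subset of a Grassmannian, and $K^\pm$ acts on it. The zero set $X_R\subset P$ of $R$ is a ruled surface, and $(X_R,\om_P)$ is symplectomorphic to $M$.

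We only consider continuous homomorphisms $\rho:G\to K^\pm$ that lift $\eps$. Such a $\rho$ defines an action on $X_R$ for each $R$ in its fixed set $\Uu_n^\rho$. We write $Y_{hL}=EL\times_LY$ for homotopy quotients, and $\simeq$ for weak homotopy equivalence.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The $G$-manifold $M$ is equivariantly symplectomorphic to $X_R$ for some $\rho$ and some $R\in\Uu_n^\rho$.
\item Two pairs $(\rho,R)$ and $(\rho',R')$ give equivariantly symplectomorphic manifolds if and only if, for some $k\in K$, we have $\rho'=k\rho k^{-1}$ and $kR$ lies in the same component of $\Uu_n^{\rho'}$ as $R'$.
\item Let $C$ be the component of $\Uu_n^\rho$ containing $R$. Let $K_C$ be the group of elements of $K$ that centralize $\rho$ and preserve $C$. Then
\[
BZ\simeq C_{hK_C}.
\]
\end{enumerate}
\end{thm}

We draw three consequences.
\begin{itemize}
\item Theorem~\ref{thm:cohomology} computes the rational Poincar\'e series of $BZ$ for all symplectic actions, and shows that the homotopy groups of $Z$ are then finitely generated.
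\item Theorem~\ref{thm:schubert} replaces $C$ by a fixed set in a Schubert variety whenever $G$ preserves a fiber. This applies to every cyclic symplectic action.
\item Theorem~\ref{thm:real} treats the standard real structure on $S^2\times S^2$. There $Z\simeq \mathrm O(2)\times \mathrm O(2)\times\Omega\Lambda$, where $\Lambda$ is the $n$-skeleton of a cell complex equivalent to $\Omega S^2$. The group $\pi_{n-1}Z$ has infinite rank.
\end{itemize}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{trivlist}
\item[\textit{Step 1.}] We stratify the invariant tame almost complex structures by their most negative section. The strata can have codimension zero or one.
\item[\textit{Step 2.}] We deform any family of such structures to an integrable family. All transversality arguments take place in the finite dimensional parameter space.
\item[\textit{Step 3.}] We embed the integrable structures in $P$. It follows that the space of equivariant symplectic embeddings of $M$ onto some $X_R$, taken modulo $K$, is weakly contractible.
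\end{trivlist}

\subsection{Plan of the paper}
Section~\ref{se:strata} contains Step 1 and the statement of Step 2, whose proof is in Appendix~\ref{se:appendix}. Step 3 is carried out in Section~\ref{se:model}. Section~\ref{se:cohomology} deals with symplectic actions, and Section~\ref{se:fiber} with actions that preserve a fiber.

\section{Stratification of the invariant almost complex structures}\label{se:strata}

\subsection{Conventions}
Let $F\in H_2(M;\Z)$ be the fiber class. For $k\equiv n \pmod 2$, let $A_k$ be the class with $A_k\cdot F=1$ and $A_k^2=-k$. Then $A_{k+2}=A_k-F$ and
\[
\om(F)=1,\qquad \om(A_k)=a+\tfrac12(n-k).
\]
So $\om(A_k)>0$ exactly when $k\le n$. From now on, indices $k$ have the parity of $n$.

The identity is the only automorphism of the intersection lattice that fixes $[\om]$. Hence $g\in G$ acts on $H_2(M)$ as $\eps(g)$. Also, by \cite{LM}, every symplectic form in the class $[\om]$ is the image of $\om$ under a homologically trivial diffeomorphism.

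We let $G$ act on $2$-forms by $g\cdot\eta=\eps(g)g_*\eta$ and on almost complex structures by $g\cdot J=\eps(g)g_*J$. The word \emph{invariant} refers to these actions. If $\eta$ tames an invariant $J$, so does the average of $\eta$ over $G$.

Let $\Aa$ be the space of invariant almost complex structures tamed by some symplectic form in the class $[\om]$. It is open in the space of all invariant almost complex structures. A \emph{family} is always a smooth family parametrized by a finite dimensional manifold.

\subsection{The strata}
We use the following standard facts, which do not involve $G$; see \cite{Gr,MD,AM} and \cite{HLS}.

\begin{prop}\label{prop:standard}
Let $J\in\Aa$.
\begin{enumerate}
\item The $J$-holomorphic spheres in class $F$ are the fibers of a smooth fibration $\pi:M\to B$, with $B$ a $2$-sphere. It varies smoothly in families.
\item There is exactly one $k$ with $0\le k\le n$ such that $A_k$ is represented by an embedded $J$-holomorphic sphere. This number is upper semicontinuous in $J$.
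\item If $k\ge1$, that sphere is unique. If $k=0$, the spheres in class $A_0$ are the fibers of a second fibration, transverse to the first, which also varies smoothly in families.
\end{enumerate}
\end{prop}

Let $\Aa_k$ be the set of $J\in\Aa$ with given $k$. The union $\Aa_{\le k}$ of the strata of index at most $k$ is open, and $\Aa_k$ is closed in it.

For $k\ge1$, a \emph{configuration of type $k$} is a fibration of $M$ by oriented spheres in class $F$, together with a section $\Sigma$ in class $A_k$. A configuration of type $0$ is a pair of transverse fibrations by oriented spheres in the classes $F$ and $A_0$. We require configurations to be preserved by $G$. An invariant almost complex structure is \emph{adapted} to a configuration if it makes all of these oriented spheres holomorphic. By uniqueness, each $J\in\Aa_k$ is adapted to a unique configuration of type $k$.

For the converse, we use the Nakai--Moishezon criterion of Li and Zhang \cite{LZ}: \emph{if $J$ is a tamed almost complex structure on an $S^2$-bundle over $S^2$, then every class of positive square that is positive on all $J$-holomorphic curves contains a $J$-compatible symplectic form.}

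\begin{lemma}\label{le:adapted}
An almost complex structure $J$ adapted to a configuration of type $k\le n$ lies in $\Aa_k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an area form on $B$. Then $\pi^*\sigma(v,Jv)\ge0$, with equality only for vertical $v$. By Thurston's argument, a closed form that is positive on the fibers tames $J$ once a large multiple of $\pi^*\sigma$ is added to it.

Let $\Sigma$ be a sphere of the configuration in class $A_k$. By positivity of intersections, any other irreducible curve has a nonzero class $xA_k+yF$ with $x\ge0$ and $y\ge kx$. Since $\om(A_k)$ and $\om(F)$ are positive, $[\om]$ is positive on all curves. The criterion of Li and Zhang now applies.
\end{proof}

\subsection{Deformation to integrable structures}
An integrable $J\in\Aa_k$ makes $M$ a Hirzebruch surface $\F_k$ with ruling $\pi$. The next theorem is proved in Appendix~\ref{se:appendix}.

\begin{thm}\label{thm:deform}
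Let $T$ be a manifold, $T_0\subset T$ a closed subset, and $J:T\to\Aa$ a family that is integrable near $T_0$. Then $J$ is smoothly homotopic in $\Aa$ to an integrable family, by a homotopy that is constant near $T_0$.
\end{thm}

\section{Homotopy type of the centralizer}\label{se:model}

\subsection{Projective models}
We recall the classical description of globally generated bundles on $\CP^1$ by matrix pencils; see for instance \cite{St}.

A point $R\in\Uu_n$ gives an exact sequence of vector bundles on $\CP^1$,
\begin{equation}\label{eq:pencil}
0\to R\otimes\Oo(-1)\to(\C^{n+2})^*\otimes\Oo\to E\to0,
\end{equation}
and $X_R$ is the bundle of lines in $E^*$. The bundle $E$ is globally generated, of rank $2$ and degree $n$. So $E\cong\Oo(p)\oplus\Oo(q)$ with $p,q\ge0$ and $p+q=n$, and $X_R\cong\F_{|p-q|}$. Since $\Oo(-1)$ has no cohomology, $(\C^{n+2})^*\to H^0(E)$ is an isomorphism.

The two hyperplane classes of $P$ restrict to the duals of $F$ and $A_{-n}$. Hence $\om_P(F)=1$ and $\om_P(A_n)=a$, so $X_R$ is symplectomorphic to $M$ by \cite{LM}.

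Conversely, let $J\in\Aa_k$ be integrable. Up to isomorphism, there are unique holomorphic line bundles $L_1$ and $L_2$ on $(M,J)$ dual to $F$ and $A_{-n}$. Since $k\le n$, we have $\pi_*L_2\cong\Oo(p)\oplus\Oo(q)$ with $p,q\ge0$ and $p+q=n$. Thus $h^0(L_1)=2$ and $h^0(L_2)=n+2$. We get a canonical embedding
\begin{equation}\label{eq:canonical}
M\hookrightarrow\mathbb P\big(H^0(L_1)^*\big)\times\mathbb P\big(H^0(L_2)^*\big).
\end{equation}
The kernel of the evaluation map $H^0(L_2)\otimes\Oo\to\pi_*L_2$ is $\Oo(-1)^n$. So, once the target is identified with $P$, the image is $X_R$ for a unique $R\in\Uu_n$.

Because \eqref{eq:canonical} is canonical, $G$ acts on its target by projective or anti-projective maps, according to $\eps$. The embedding also varies smoothly in integrable families. Indeed, $H^{0,1}=H^{0,2}=0$, so the $\bar\partial$-operators of $L_1$ and $L_2$ can be chosen smoothly in the parameter. Their kernels have constant dimension and therefore form smooth bundles.

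A \emph{metric} for $J$ is a pair $h$ of $G$-invariant Fubini--Study metrics on the two projective spaces in \eqref{eq:canonical}. It defines an invariant K\"ahler form $\eta(J,h)$ in the class $[\om]$, the pullback of $a\tau_1+\tau_2$. The Fubini--Study metrics on a projective space form a symmetric space of nonpositive curvature. By taking centers of mass of $G$-orbits, we see that metrics exist in every integrable family, and can be prescribed near a closed subset of the parameter space.

\subsection{A contractible space of embeddings}
Let $\Vv$ be the space of pairs $(\rho,R)$ with $R\in\Uu_n^\rho$. Nearby homomorphisms from $G$ to a compact Lie group are conjugate by elements near the identity. Hence $\Vv$ is a disjoint union of manifolds $K\times_{K_\rho}\Uu_n^\rho$, where $K_\rho$ is the centralizer of $\rho$ in $K$. As $K$ is connected, the components of $\Vv$ are the manifolds $K\times_{K_C}C$.

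Let $\Ee$ be the space of triples $(\rho,R,e)$, where $(\rho,R)\in\Vv$ and $e:M\to X_R$ is an equivariant symplectomorphism. The equivariant versions of the theorems of Ehresmann and Moser show that the symplectic $G$-manifolds $X_R$ form a locally trivial family over $\Vv$. Moser's argument is unaffected by anti-symplectic elements: the forms and their Hodge primitives change by the same sign $\eps(g)$, so the Moser vector field commutes with $G$. Thus $\Ee$ is a principal $Z$-bundle over a union $\Vv_M$ of components of $\Vv$.

The group $K$ acts on $\Ee$, commuting with $Z$. The action is free, because $X_R$ maps onto $\CP^1$ and its projection spans $\CP^{n+1}$.

\begin{prop}\label{prop:contractible}
The space $\Ee/K$ is non-empty and weakly contractible.
\end{prop}

\begin{proof}
By the previous subsection, a point of $\Ee/K$ is the same as a pair $(J,h)$, where $J\in\Aa$ is integrable, $h$ is a metric for $J$, and $\eta(J,h)=\om$. The space $\Ee/K$ is a Fr\'echet manifold, being the quotient of one by a smooth free action of a compact Lie group. So its homotopy groups can be computed with smooth maps.

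Let $T=\R^m$ with $m\ge0$, and let $T_0=\{|t|\ge1\}$. It suffices to show that a family $(J_t,h_t)$ in $\Ee/K$, defined near $T_0$, agrees near $T_0$ with a family defined on all of $T$. The case $m=0$ says that $\Ee/K$ is non-empty.

First extend $J_t$ to a family $J^0_t$ of invariant $\om$-compatible almost complex structures on $T$. To do so, extend and average the associated Riemannian metrics, and apply the polar decomposition. Theorem~\ref{thm:deform} gives a homotopy $J^s_t$ in $\Aa$, constant near $T_0$, with every $J^1_t$ integrable. Extend $h_t$ to a family of metrics for $J^1_t$.

Taming is an open and convex condition on the form. So a partition of unity gives invariant forms $\eta^s_t$ in the class $[\om]$ that tame $J^s_t$ and satisfy
\[
\eta^0_t=\om,\qquad \eta^1_t=\eta(J^1_t,h_t),\qquad \eta^s_t=\om\ \text{ for $t$ near }T_0.
\]
Moser's argument in the variable $s$ produces equivariant diffeomorphisms $\phi_t$, equal to the identity for $t$ near $T_0$, with $\phi_t^*\eta^1_t=\om$. The family $\phi_t^*(J^1_t,h_t)$ is the required extension.
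\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) says that $\Ee$ is non-empty. Since $\Ee/K$ and $K$ are connected, so is $\Vv_M$. Thus $\Vv_M$ is a single component $K\times_{K_C}C$ of $\Vv$. This holds for every action on $M$, and gives part (2). Finally,
\[
BZ\simeq(\Ee/K)_{hZ}\simeq\Ee_{h(K\times Z)}\simeq(\Vv_M)_{hK}\simeq C_{hK_C}.\qedhere
\]
\end{proof}

By construction, the equivalence $C_{hK_C}\to BZ$ classifies the tautological bundle with fibers $X_R$. In particular, on the classifying space of the stabilizer of $R$ in $K_C$, it is induced by the action of this stabilizer on $X_R$.

\section{Rational cohomology for symplectic actions}\label{se:cohomology}

In this section $\eps$ is trivial. For a Hirzebruch surface $X$, let $\Aut(X)$ be the group of its homologically trivial automorphisms. Isomorphisms of such surfaces are understood to preserve the class $F$. We write $P_t$ for the rational Poincar\'e series.

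\begin{thm}\label{thm:cohomology}
Let the action be symplectic, and let $C$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The complex $G$-surfaces $X_R$, for $R\in C$, fall into finitely many isomorphism classes.
\item The algebra $H^*(BZ;\Q)$ is finitely generated and concentrated in even degrees, and
\[
P_t(BZ)=\sum_X t^{\,2\dim_\C H^1(X,T_X)^G}\,P_t\big(B\Aut(X)^G\big),
\]
where $X$ runs over these classes and $\Aut(X)^G$ is the centralizer of $G$.
\item The group $\pi_0Z$ is finite, and all homotopy groups of $Z$ are finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma=\PGL_2(\C)\times\PGL_{n+2}(\C)$. As \eqref{eq:canonical} is canonical, each isomorphism $X_R\to X_{R'}$ extends to a unique element of $\Gamma$. So the orbits of $\Gamma$ in $\Uu_n$ are the sets $O_k=\{R:X_R\cong\F_k\}$, with stabilizers $\Aut(\F_k)$.

We have $\dim\Uu_n=n(n+4)$ and $\dim\Gamma=n(n+4)+6$. Also $\dim\Aut(\F_k)=k+5$ for $k\ge1$, and $\dim\Aut(\F_0)=6$. Hence the codimension of $O_k$ is $\max(k-1,0)$, which is the dimension of $H^1(\F_k,T)$. The Kodaira--Spencer map $T_R\Uu_n\to H^1(X_R,T)$ vanishes on the tangent space to the orbit. It is onto, because small deformations of $X_R$ have index at most $n$ and therefore embed by \eqref{eq:canonical}. It thus identifies the normal space of the orbit with $H^1(X_R,T)$, equivariantly.

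Let $\Gamma_C\subset\Gamma$ consist of the elements that centralize $\rho$ and preserve $C$. It is the complexification of $K_C$, so $BZ\simeq C_{h\Gamma_C}$. Taking $G$-invariants is exact. Hence the tangent space of $O_k^\rho$ is the image of $\mathrm{Lie}(\Gamma)^G$, and the orbits of $\Gamma_C$ are open in the variety $O_k^\rho\cap C$. So there are finitely many of them. They correspond to the isomorphism classes in (1). The orbit corresponding to $X$ has stabilizer $\Aut(X)^G$ and normal space $H^1(X,T_X)^G$.

Order the orbits so that each initial union is open, and consider the equivariant Thom--Gysin sequences. The normal bundles are complex. The rational cohomology of the classifying space of a Lie group with finitely many components lies in even degrees. So all connecting maps vanish, which gives the formula in (2). Since $C$ has the homotopy type of a finite complex, $H^*_{K_C}(C;\Q)$ is a finite module over $H^*(BK_C;\Q)$, and hence a finitely generated algebra.

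The smooth connected variety $C$ has a dense orbit, say that of $X$, whose complement has real codimension at least $2$. So $\pi_0\Aut(X)^G$ maps onto $\pi_1BZ=\pi_0Z$, which is therefore finite. The universal cover of $BZ$ then has finitely generated homology groups, and (3) follows from Serre's theorem.
\end{proof}

Here is an example in which the number of strata is unbounded.

\begin{cor}
Let $G=\Z/m$, with $m\ge3$, act on $S^2\times S^2$ by rotating the factor of area $\mu>1$. With $r=\lfloor\ell/m\rfloor$, we have
\[
P_t(BZ)=\frac{1-t^{4r+2}}{(1-t^2)^2(1-t^4)}.
\]
\end{cor}

\begin{proof}
For every $R\in C$, the group $G$ rotates the base of $X_R$ and acts trivially on the two invariant fibers. So $X_R$ is the pullback of $X_R/G$ under $z\mapsto z^m$. The quotient is diffeomorphic to $S^2\times S^2$, and is therefore some $\F_{2j}$. Then $X_R\cong\F_{2mj}$, so $j\le r$. Every such $j$ occurs, as one sees by pulling back a deformation of $\F_{2j}$ to $\F_0$.

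For $j=0$, we have $\Aut(X)^G=\C^*\times\PGL_2(\C)$. For $j\ge1$, this group retracts onto a $2$-torus, and $H^1(X,T_X)^G\cong H^1(\CP^1,\Oo(-2j))$ has dimension $2j-1$. Thus
\[
P_t(BZ)=\frac1{(1-t^2)(1-t^4)}+\sum_{j=1}^r\frac{t^{4j-2}}{(1-t^2)^2},
\]
which sums to the stated expression.
\end{proof}

\section{Actions that preserve a fiber}\label{se:fiber}

\subsection{Reduction to a Schubert variety}
Let $Q_n$ be the smooth variety of $\C[z]$-submodules of codimension $n$ in $\C[z]^2$. Let $\Lambda_n\subset Q_n$ consist of those that contain $z^n\C[z]^2$. This is a projective variety of dimension $n$, a Schubert variety in the affine Grassmannian. The group $H=\U(1)\times\PU(2)$ acts on both, by rotating $z$ and by acting on $\C^2$. So does its extension $H^\pm$ by complex conjugation.

Let $S\subset\CP^1$ be the fixed set of $\rho(G)$ on the first factor of $P$, and suppose that $S$ is non-empty. This is automatic for a cyclic symplectic action. The space
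\[
B'=(C\times S)_{hK_C}
\]
is a bundle over $C_{hK_C}\simeq BZ$ with fiber $S$, which is two points, a circle or a sphere.

\begin{thm}\label{thm:schubert}
Each component of $B'$ is weakly equivalent to $\Lambda_{hH_\Lambda}$, where:
\begin{itemize}
\item $\rho':G\to H^\pm$ records the action on the base and on the corresponding invariant fiber;
\item $\Lambda$ is a component of the fixed set $\Lambda_n^{\rho'}$;
\item $H_\Lambda$ is the group of elements of $H$ that centralize $\rho'$ and preserve $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
Let $L^\pm\to\{\pm1\}$ be a surjection of compact Lie groups with kernel $L$, and let $Y$ be an $L^\pm$-space. Set
\[
Y[G]=\{(\theta,y)\ :\ \theta:G\to L^\pm\text{ lifts }\eps,\ y\in Y^\theta\}_{hL}.
\]
The weak homotopy type of $Y[G]$ is unchanged by each of the following operations:
\begin{enumerate}
\item[(a)] inducing $Y$ up to a larger group;
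\item[(b)] dividing $Y$ and $L^\pm$ by a closed normal subgroup, contained in $L$, that acts freely;
\item[(c)] an equivariant map that is a weak equivalence on each fixed set $Y^\theta$.
\end{enumerate}
For (a) and (b), this holds because stabilizers are unchanged. For (c), it holds because $Y[G]$ is a disjoint union of homotopy quotients of the $Y^\theta$. Now $B'$ is a union of components of $(\Uu_n\times\CP^1)[G]$. So it suffices to pass from $\Uu_n\times\CP^1$ to $\Lambda_n$ by these operations.

Write points of $\C^{n+2}$ as $(w,u)\in\C^n\times\C^2$. Using $K$, we can move the marked point of $\CP^1$ to $\infty$ and the fiber over it to the line $\{w=0\}$. Then $R$ is given by a unique system of equations
\[
zw=Aw+Du,\qquad A\in\C^{n\times n},\quad D\in\C^{n\times2}.
\]
The condition $R\in\Uu_n$ says that $(z-A\ \ D)$ has rank $n$ for every $z\in\C$. Equivalently, the map $\C[z]^2\to\C^n$ that sends $\sum z^if_i$ to $\sum A^iDf_i$ is onto. (Such pairs are the controllable linear systems; compare \cite{MH}.)

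Let $W$ be the space of these pairs. We have shown that $\Uu_n\times\CP^1$ is induced from the action on $W$ of
\[
\U(1)\times\big(\U(n)\times\U(2)\big)/\U(1),
\]
extended by conjugation. The normal subgroup $\U(n)$ acts freely on $W$, and the quotient group is $H^\pm$.

Taking the kernel of $\C[z]^2\to\C^n$ identifies $W/\GL_n(\C)$ with $Q_n$. The fiber of $W/\U(n)\to Q_n$ over a submodule $N$ is the convex set of Hermitian inner products on $\C[z]^2/N$. So this map is as in (c).

Finally, the characteristic polynomial of $A$ gives a proper map $Q_n\to\C^n$, with central fiber $\Lambda_n$. Rescaling $z$ by positive numbers commutes with $H^\pm$, and pushes any compact set into any neighborhood of $\Lambda_n$. Each fixed set in $\Lambda_n$ is a compact real algebraic subset of the corresponding fixed set in $Q_n$. It is therefore a deformation retract of arbitrarily small neighborhoods. So the inclusion $\Lambda_n\subset Q_n$ is also as in (c).
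\end{proof}

\subsection{The standard real structure on the product}
Let $M=S^2\times S^2$, so that $n=2\ell\ge2$. Let $\sigma$ be complex conjugation on both factors, and let $\Lambda=\Lambda_n(\R)$.

We use the theorem of Quillen and Mitchell \cite{Mi} for the group $\mathrm{SL}_2(\R)$: \emph{the real affine Grassmannian $\mathrm{SL}_2(\R((z)))/\mathrm{SL}_2(\R[[z]])$ is a CW complex with one Schubert cell in each dimension, and it is homotopy equivalent to $\Omega(\mathrm{SU}(2)/\mathrm{SO}(2))=\Omega S^2$.} Multiplication by $z^{-\ell}$ identifies $\Lambda$ with its $n$-skeleton.

\begin{thm}\label{thm:real}
The centralizer $Z$ of $\sigma$ satisfies, as a space,
\[
Z\simeq\mathrm O(2)\times\mathrm O(2)\times\Omega\Lambda.
\]
The groups $\pi_iZ$ are finitely generated for $1\le i<n-1$, and $\pi_{n-1}Z$ has infinite rank. The space of anti-symplectic involutions conjugate to $\sigma$ has $\pi_n$ of infinite rank.
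\end{thm}

\begin{proof}
The map $(z,u)\mapsto(z,z^{\otimes\ell}\otimes u)$ identifies $M$ with some $X_R$, where $R$ is real and $\rho(\sigma)$ is complex conjugation. The stabilizer of $R$ in $K_C$ contains $\PO(2)\times\PO(2)$, and $S=\RP^1$.

Consider the homotopy fibration $\Omega B'\to Z\to\RP^1$. The identity component of the first $\PO(2)$ is a circle in $Z$ that acts simply transitively on $\RP^1$. Hence $Z\simeq S^1\times\Omega B'$.

The homomorphism $\rho'$ is complex conjugation, whose centralizer in $H$ is $\{\pm1\}\times\PO(2)$. Both $B'$ and $\Lambda$ are connected. So Theorem~\ref{thm:schubert} gives a fibration
\[
\Lambda\to B'\to B\big(\{\pm1\}\times\PO(2)\big).
\]
It has a section, given by the fixed point $z^\ell\C[z]^2$. Therefore $\Omega B'\simeq\{\pm1\}\times\PO(2)\times\Omega\Lambda$. Since $\PO(2)\cong\mathrm O(2)$, the first claim follows.

For $i<n$, we have $\pi_i\Lambda=\pi_{i+1}S^2$, which is finitely generated. In particular $\pi_1\Lambda=\Z$. The universal cover $\widetilde\Lambda$ has dimension $n$. In degrees below $n$ it has the homology of $\Omega S^3$, which is finitely generated in each degree.

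Suppose that $H_n(\widetilde\Lambda;\Q)$ were finite dimensional. Then the Wang sequence of the infinite cyclic cover $\widetilde\Lambda\to\Lambda$ would give $\chi(\Lambda)=0$. But $\chi(\Lambda)=1$, because $n$ is even. So $H_n(\widetilde\Lambda;\Z)$ has infinite rank. By the Hurewicz theorem modulo finitely generated groups, so does $\pi_n\Lambda$. This proves the claims about $Z$.

By the rigidity of compact group actions \cite{Pa} and Moser's argument, $\Symp(M,\om)$ is a principal $Z$-bundle over the conjugacy class of $\sigma$. The group $\pi_{n-1}\Symp(M,\om)$ is finitely generated, by Theorem~\ref{thm:cohomology} applied to the trivial action. The last claim follows from the long exact homotopy sequence.
\end{proof}

\appendix
\section{Deforming almost complex structures to integrable ones}\label{se:appendix}

We prove Theorem~\ref{thm:deform}. As in \cite{AGK}, there are two ingredients. Integrable and almost complex structures are interchangeable within a stratum, and integrable deformations realize all directions normal to a stratum.

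\subsection{Twisting the horizontal directions}
Let $J\in\Aa$, with fibration $\pi:M\to B$ and vertical tangent bundle $V$. Let $\mathfrak s\to B$ be the vector bundle of fiberwise holomorphic vector fields, which has complex rank $3$. Let $\mathfrak a_J$ be the space of $1$-forms on $B$ with values in $\mathfrak s$ that are preserved by $G$.

We regard $\alpha\in\mathfrak a_J$ as an endomorphism of $TM$ that vanishes on $V$ and takes values in $V$. Put
\[
J^\alpha=(1+\alpha)J(1-\alpha)=J+\alpha J-J\alpha.
\]
This is an invariant almost complex structure. It has the same fibration as $J$, and the same restriction to the fibers.

Suppose given a complex structure on $B$, complex structures on the fibers, and a connection whose parallel transport is holomorphic on the fibers. Together they define an almost complex structure on $M$. It is integrable, since $B$ is a curve. Conversely, every integrable $J\in\Aa$ arises in this way, because its ruling is holomorphically locally trivial. Passing from $J$ to $J^\alpha$ amounts to adding $\alpha$ to the connection. Hence \emph{$J^\alpha$ is integrable whenever $J$ is}.

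\subsection{The normal directions to a stratum}
Let $J\in\Aa_k$ with $k\ge1$, and let $\Sigma$ be its sphere in class $A_k$. Let $D_J$ be the linearized Cauchy--Riemann operator on the normal bundle of $\Sigma$. That bundle has negative degree, so $D_J$ is injective \cite{HLS}. The group $G$ acts naturally on $\operatorname{coker}D_J$, with the same sign convention as on almost complex structures. Set
\[
N_J=(\operatorname{coker}D_J)^G.
\]
For an invariant variation $\dot J$, let $\delta_J(\dot J)\in N_J$ be the class of the normal component of $\dot J|_{T\Sigma}$.

\begin{lemma}\label{le:normal}
Let $J_t$ be a family in $\Aa$ with $J_{t_0}=J\in\Aa_k$ and $k\ge1$.
\begin{enumerate}
\item Near $t_0$ there is a smooth map $\kappa$ to $N_J$ whose zero set is $\{t:J_t\in\Aa_k\}$, and whose derivative at $t_0$ is $\delta_J\circ dJ_t$.
\item If the family lies in $\Aa_k$, then its spheres $\Sigma_t$ vary smoothly, and the spaces $N_{J_t}$ form a smooth vector bundle.
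\item The map $\mathfrak a_J\to N_J$ given by $\alpha\mapsto\delta_J(\alpha J-J\alpha)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\to t_0$. By Gromov compactness, $J_t$-holomorphic spheres in class $A_k$ subconverge to a $J$-holomorphic curve in that class. By positivity of intersections, the limit is $\Sigma$. So for $t$ near $t_0$, any such sphere is the graph of a small section $\xi$ of the normal bundle of $\Sigma$. We form graphs using a $G$-invariant metric.

The graph of $\xi$ is $J_t$-holomorphic when the normal component of $J_t$ vanishes on its tangent planes. This is a $G$-equivariant elliptic equation $\Phi(t,\xi)=0$. Its linearization in $\xi$ is $D_J$, up to a complex scalar. By the implicit function theorem, the projection of this equation to the image of $D_J$ has a unique small solution $\xi(t)$, which is smooth in $t$. Let $\kappa(t)$ be the class of $\Phi(t,\xi(t))$ in the cokernel. By uniqueness, $\xi(t)$ and $\kappa(t)$ are invariant. This proves (1), and the first half of (2). The second half holds because the cokernels of a smooth equivariant family of injective elliptic operators form a smooth $G$-vector bundle.

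For (3), identify the normal bundle of $\Sigma$ with $V|_\Sigma$. A holomorphic vector field on a sphere can take any value at a given point. So every $V|_\Sigma$-valued $1$-form on $\Sigma$ is the restriction of an $\mathfrak s$-valued form $\alpha$. The normal component of $\alpha J-J\alpha$ is $-2J$ times the $(0,1)$-part of this restriction. Thus every class in the cokernel is attained. Averaging over $G$ gives (3).
\end{proof}

We say that a linear map $\alpha$ from a vector space to $\mathfrak a_J$ \emph{lifts} its composite with the surjection in (3). In families, the lifts of a given bundle map form a non-empty convex set. They can therefore be extended by partitions of unity.

We will use the following consequence of (1). Let $\Psi(p,v)$ be a family in $\Aa$, where $v$ lies in a vector space and $\Psi(p,0)\in\Aa_k$ for all $p$. Suppose that $\delta\circ\partial_v\Psi(p,0)$ is injective for all $p$. Then
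\begin{equation}\label{eq:avoid}
\Psi(p,v)\notin\Aa_k\quad\text{for all small }v\ne0,\text{ locally uniformly in }p.
\end{equation}

\subsection{Families within one stratum}
An endomorphism $A$ with no real eigenvalues determines a complex structure $j(A)$. It acts as $i$ on the generalized eigenspaces of the eigenvalues with positive imaginary part. The map $j$ is smooth, odd and natural. It fixes complex structures, and $j(A)$ preserves every $A$-invariant subspace. This retraction is taken from Gompf \cite{Go}.

A convex combination of complex structures on a plane, all inducing the same orientation, has no real eigenvalues. So $j$ allows us to patch and to average complex structures on oriented surfaces.

\begin{lemma}\label{le:stratum}
Theorem~\ref{thm:deform} holds with $\Aa_k$ in place of $\Aa$.
\end{lemma}

\begin{proof}
The family $J_t$ determines a smooth family of configurations, which we keep fixed. We first construct an adapted integrable family $J'_t$ that equals $J_t$ near $T_0$.

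For $k=0$, an adapted integrable structure is a product of invariant complex structures on the two leaf spaces. These extend from a neighborhood of $T_0$ to all of $T$.

Let $k\ge1$. Near $T_0$, the structure $J_t$ induces complex structures on the base and on the fibers. Extend these invariantly over $T$. Now consider the connections that are holomorphic on the fibers and tangent to $\Sigma_t$. They form an affine space on which $G$ acts, so there is an invariant family of them. Call the resulting integrable structures $I_t$.

Near $T_0$, the difference $\nu_t=J_t-I_t$ is a $(0,1)$-form with values in $\mathfrak s$, which vanishes along $\Sigma_t$. Hence $J_t=I_t^{\alpha_t}$ with $\alpha_t=\frac12I_t\nu_t$. Multiplying $\alpha_t$ by a cut-off function of $t$ gives the family $J'_t$.

In both cases, $A^s_t=(1-s)J_t+sJ'_t$ preserves $V$. On $V$ and on $TM/V$, it induces convex combinations of complex structures with the same orientation. So it has no real eigenvalues. The structures $j(A^s_t)$ are invariant and adapted, and they lie in $\Aa_k$ by Lemma~\ref{le:adapted}. They form the required homotopy.
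\end{proof}

\subsection{Proof of Theorem~\ref{thm:deform}}
We prove the theorem for $\Aa_{\le k}$ by induction on $k$. For the lowest stratum it is Lemma~\ref{le:stratum}, so let $k\ge2$.

It is enough to find a homotopy $J^s_t$, ending at an integrable family, that is integrable for all $s$ on a fixed neighborhood $U_1$ of $T_0$. Indeed, let $\chi$ vanish near $T_0$ and equal $1$ outside $U_1$. Then $J_t^{s\chi(t)}$ is constant near $T_0$, and still ends at an integrable family.

Let $J$ be integrable on the open set $U\supset T_0$. Choose open sets with $T_0\subset U_1$, $\overline U_1\subset U_2$ and $\overline U_2\subset U$.

\medskip
\noindent\textit{Step 1: transversality.} Replace $J_t$ by $J_t^{\alpha_t}$, with $\alpha_t\in\mathfrak a_{J_t}$ small. By Lemma~\ref{le:normal}(3) and Sard's theorem, we can arrange that $\delta\circ dJ$ is onto at every point of
\[
Y=\{t\in T:J_t\in\Aa_k\}.
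\]
This homotopy preserves integrability on $U$. By Lemma~\ref{le:normal}(1), $Y$ is a closed submanifold of $T$, possibly with components of different codimensions. Its normal bundle is identified with the bundle $N$ of the spaces $N_{J_y}$.

Choose a tubular neighborhood of $Y$, with points $(y,v)$ for $v\in N_y$. Take it so thin that every fiber meeting $\overline U_1$ lies in $U_2$. Below, ``small'' means smaller than a suitable positive function on $Y$.

\medskip
\noindent\textit{Step 2: linearization near $Y$.} Choose linear maps $\alpha_y:N_y\to\mathfrak a_{J_y}$ that lift the identity of $N_y$. Extend them to linear maps $\alpha_{y,v}:N_y\to\mathfrak a_{J(y,v)}$. For $s\in[0,1]$, put
\[
\Psi^s(y,v)=J\big(y,(1-s)v\big)^{\alpha_{y,(1-s)v}(sv)}.
\]
Then $\Psi^0=J$ and $\Psi^1(y,v)=J_y^{\alpha_y(v)}$. At $v=0$, the map $\delta\circ\partial_v\Psi^s$ is $(1-s)\,\mathrm{id}+s\,\mathrm{id}=\mathrm{id}$. By \eqref{eq:avoid} and the openness of $\Aa_{\le k}$, we have $\Psi^s(y,v)\in\Aa_{\le k-2}$ for all $s$ and all small $v\neq0$.

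Let $\beta(y,v)$ be a cut-off function that equals $1$ near $Y$ and is supported where $v$ is small. The homotopy $\Psi^{s\beta(y,v)}(y,v)$ does not change the preimage $Y$ of $\Aa_k$. It is integrable on every fiber contained in $U$, and hence on $U_1$. After it, we may assume that
\[
J(y,v)=J_y^{\alpha_y(v)}\quad\text{near }Y.
\]

\medskip
\noindent\textit{Step 3: integrability near $Y$.} Apply Lemma~\ref{le:stratum} to the family $J|_Y$ and the closed set $Y\cap\overline U_2$. We get a homotopy $J^s_y$ in $\Aa_k$, constant near $Y\cap\overline U_2$, with $J^1_y$ integrable.

Choose isomorphisms $N_y\to N_{J^s_y}$, smooth in $(y,s)$, that equal the identity for $s=0$ and near $Y\cap\overline U_2$. Lift them to linear maps $\alpha^s_y:N_y\to\mathfrak a_{J^s_y}$ that equal $\alpha_y$ in the same places. Put
\[
\Theta^s(y,v)=(J^s_y)^{\alpha^s_y(v)}.
\]
By \eqref{eq:avoid}, $\Theta^s(y,v)$ lies in $\Aa_{\le k-2}$ for all $s$ and all small $v\ne0$. Cutting off as in Step 2 gives a homotopy of $J$ that is constant on $U_1$ and does not change $Y$. Its end agrees with $\Theta^1$ near $Y$, and is therefore integrable there.

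\medskip
\noindent\textit{Step 4: induction.} The family is now integrable near $\overline U_1\cup T_1$, where $T_1$ is a small closed tubular neighborhood of $Y$. On $T\setminus Y$ it takes values in $\Aa_{\le k-2}$. Apply the induction hypothesis to the manifold $T\setminus Y$ and its closed subset $(\overline U_1\cup T_1)\setminus Y$. The resulting homotopy is constant on $T_1\setminus Y$, so it extends across $Y$. It is constant on $U_1$ and ends at an integrable family. \qed

\end{document}
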